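# Modal Decomposition on Probabilistic Processes with Lookahead, Quantitative Premises and Recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castiglioni, Gebler and Tini decomposed the formulae of a probabilistic modal logic with respect to finite PGSOS specifications. We prove a decomposition theorem for a format that contains the well-founded ntμfθ/ntμxθ rules. It admits quantitative premises, negative premises on arbitrary terms, unbounded lookahead and unguarded recursion, and the specification need not be complete. We derive precongruence formats for probabilistic similarity and nested similarity, and an exact criterion for ready similarity. We also give a negative answer to a question of van Glabbeek on recursion in GSOS languages.

## 1. Introduction

A process can be described by comparing it with other processes, through a behavioral equivalence or preorder, or by listing the modal formulae it satisfies. Logical characterizations, starting with [HM85], show that the two descriptions carry the same information.

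*Modal decomposition* turns this link into a tool for compositional reasoning. From the rules of a Structural Operational Semantics (SOS) one derives which formulae the components of a term must satisfy for the term to satisfy a given formula [LX91, BFvG04]. If the formulae characterizing a preorder decompose into formulae of the same kind, the preorder is a precongruence. Without probabilities, the method reaches ntyft/ntyxt specifications with *bounded* lookahead [FvGW06, FvG17]. It was carried to reactive probabilistic systems in [GF12]. Castiglioni, Gebler and Tini [CGT18] carried it to processes with both nondeterminism and probability, for finite PGSOS specifications, and [CT20] added the weak modalities needed for branching bisimilarity.

PGSOS premises inspect only the first step of the arguments of an operator. They cannot measure a distribution, look at a derivative, or unfold a recursive definition. The ntμfθ/ntμxθ format [DL12, LGD12, DGL16] can do all of this, and bisimilarity is a congruence for its complete specifications. To our knowledge, neither a decomposition theorem nor a precongruence theorem for similarity or ready similarity was known at that level.

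We supply these theorems. The main idea is to take an entire probabilistic transition system on variables as the premise of a derived rule, or *ruloid*. The probabilities in such a ruloid are numbers, so quantitative premises can be checked on the spot. Negative premises are kept as hypotheses. They are discharged by running the fixed point construction of the semantics on decompositions instead of on processes. Our results are as follows.

1. We decompose all formulae for every specification in our *nested format*, with no assumption of completeness, finite branching or bounded lookahead (Theorem 5.5). One decomposition serves all argument processes up to any prescribed cardinality. Unbounded lookahead appears to be new even without probabilities.
2. Under two further hypotheses, which PGSOS meets, one decomposition serves arguments of all cardinalities. Neither hypothesis can be dropped (Proposition 5.7).
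3. Similarity and all nested similarities are precongruences for positive specifications. For complete specifications with a choice operator, ready similarity is a precongruence *if and only if* the initial actions of a term are determined by those of its arguments (Theorem 5.9).
4. For positive specifications, similarity and bisimilarity are full (pre)congruences for recursion (Theorem 5.10). With negative premises this fails already for GSOS, which answers a question left open in [vG17].

The decomposition and (pre)congruence theorems of [CGT18] are the case of finitely many PGSOS rules.

Section 2 presents the model and the logic, and Section 3 the format. Section 4 introduces ruloids and compares them with earlier ones. Section 5 contains the decomposition method and its consequences, and Section 6 concludes. Three auxiliary proofs are in the Appendix.

## 2. Probabilistic transition systems

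### 2.1. The PTS model

Fix a countable set $A$ of actions, and let $\Delta(S)$ be the set of discrete probability distributions on $S$. A *probabilistic transition system* (PTS) [S95] has a set $S$ of states and an arbitrary set of transitions $s\xrightarrow{a}\pi$ with $\pi\in\Delta(S)$. We identify a PTS with its set of transitions when the states are understood. We write $\mathrm{init}(s)$ for the set of actions that $s$ can perform. A PTS is *well-founded* if there is no infinite sequence of states, each in the support of a target of the previous one.

A *matching* of $\pi\in\Delta(S)$ and $\pi'\in\Delta(S')$ is a distribution on $S\times S'$ with these marginals. For $R\subseteq S\times S'$, we write $\pi\,R^\dagger\,\pi'$ if some matching has its support in $R$. Matchings $w$ of $\pi,\pi'$ and $w'$ of $\pi',\pi''$ can be *glued* into the matching
$$(s,s'')\mapsto\sum_{s'\in\mathrm{supp}(\pi')}w(s,s')\,w'(s',s'')/\pi'(s')$$
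of $\pi$ and $\pi''$. In particular $R^\dagger;Q^\dagger\subseteq(R;Q)^\dagger$.

### 2.2. Probabilistic simulations

**Definition 2.1.** A relation $R$ is a *simulation* from a PTS $U$ to a PTS $U'$ if, whenever $s\,R\,s'$, each transition $s\xrightarrow{a}\pi$ of $U$ is *matched* by a transition $s'\xrightarrow{a}\pi'$ of $U'$ with $\pi\,R^\dagger\,\pi'$. On a single PTS:

- *similarity* $\sqsubseteq$, also written $\sqsubseteq_1$, is the greatest simulation;
- *$(n+1)$-nested similarity* $\sqsubseteq_{n+1}$ is the greatest simulation contained in $\sqsubseteq_n^{-1}$ (after [GV92]);
- *ready similarity* $\sqsubseteq_r$ is the greatest simulation that relates only states with equal initials;
- *bisimilarity* $\sim$ is the greatest symmetric simulation.

### 2.3. Logical characterization

The logic $\mathcal L$ of [DD11] has state formulae $\varphi$ and distribution formulae $\psi$:
$$\varphi::=\neg\varphi\ \Big|\ \bigwedge_{j\in J}\varphi_j\ \Big|\ \langle a\rangle\psi,\qquad\qquad \psi::=\bigoplus_{i\in I}r_i\varphi_i .$$
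Here $J$ is any set, $\top$ is the empty conjunction, and $r=(r_i)$ is a distribution with support $I$. We have $s\models\langle a\rangle\psi$ if $s\xrightarrow{a}\pi$ for some $\pi\models\psi$. We have $\pi\models\bigoplus r_i\varphi_i$ if some matching $w$ of $\pi$ and $r$ satisfies $s\models\varphi_i$ whenever $w(s,i)>0$.

A class of state formulae is *positively closed* if it is closed under conjunction and under $\langle a\rangle\bigoplus r_i(\cdot)$. We use three kinds of such classes.

- $\mathcal L_1$ is the least one (called $\mathcal L_+$ in [CGT18]).
- $\mathcal L_{n+1}$ is the least one containing $\neg\varphi$ for all $\varphi\in\mathcal L_n$.
- $\mathcal L_r$ is the least one containing all $\bar a=\neg\langle a\rangle\top$.

In [CGT18] conjunctions are countable. On a PTS with countably many states this makes no difference: in each conjunction, keep one false conjunct for each state that falsifies it. Doing so recursively gives an equivalent formula of the same class.

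Let $H$ be a PTS and let $\lambda$ label its states with state formulae. For each ordinal $\alpha$ put
$$\chi^\alpha(x)=\lambda(x)\wedge\bigwedge_{\beta<\alpha}\ \bigwedge_{x\xrightarrow{a}\pi\,\in H}\langle a\rangle\bigoplus_{y\in\mathrm{supp}(\pi)}\pi(y)\,\chi^\beta(y).$$
If $H$ is well-founded, the same equation without ordinals defines formulae $\chi^{\mathrm{wf}}(x)$. These are variants of the usual characteristic formulae. A relation $R$ *respects* $\lambda$ if $x\,R\,s$ implies $s\models\lambda(x)$.

**Lemma 2.2.** *Let $B$ be a PTS. Suppose that $\chi=\chi^{\mathrm{wf}}$ with $H$ well-founded, or that $\chi=\chi^{\kappa^+}$ with $\kappa$ infinite and $H$, $B$ having at most $\kappa$ states. Then $\{(x,s)\mid s\models\chi(x)\}$ is the greatest simulation from $H$ to $B$ that respects $\lambda$.*

*Proof.* Let $R_\alpha=\{(x,s)\mid s\models\chi^\alpha(x)\}$, and define $R_{\mathrm{wf}}$ likewise. The conjunct for $\beta$ and $x\xrightarrow{a}\pi$ holds at $s$ exactly when $s\xrightarrow{a}\pi'$ for some $\pi'$ with $\pi\,R_\beta^\dagger\,\pi'$. By induction, every simulation respecting $\lambda$ is therefore contained in each $R_\alpha$, and in $R_{\mathrm{wf}}$. The relation $R_{\mathrm{wf}}$ is such a simulation by its defining equation.

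The $R_\alpha$ decrease and have at most $\kappa$ elements, so $R_\alpha=R_{\alpha+1}$ for some $\alpha<\kappa^+$. This $R_\alpha$ is a simulation respecting $\lambda$. Hence it is contained in $R_{\kappa^+}$, and so equals it. ∎

Write $s\le_{\mathcal F}s'$ if $s'$ satisfies every formula of $\mathcal F$ that $s$ satisfies. The next theorem is essentially due to [DD11, CGT18]. We prove it because our systems branch arbitrarily.

**Theorem 2.3.** *On every PTS, $\sim$, $\sqsubseteq_r$ and $\sqsubseteq_n$ coincide with $\le_{\mathcal L}$, $\le_{\mathcal L_r}$ and $\le_{\mathcal L_n}$, respectively.*

*Proof.* Each relation preserves the formulae of its class, by induction on $n$ and on formulae. The diamond case is gluing.

Conversely, let $\mathcal F$ be one of the classes. Let $\lambda(s)$ conjoin, for each $s'$ with $s\not\le_{\mathcal F}s'$, one formula of $\mathcal F$ that is true at $s$ and false at $s'$. Then $s'\models\lambda(s)$ iff $s\le_{\mathcal F}s'$. Apply Lemma 2.2 with $H=B$. The identity respects $\lambda$, so $s\models\chi(s)$, and $\chi(s)\in\mathcal F$. Thus $s'\models\chi(s)$ iff $s\le_{\mathcal F}s'$, and $\le_{\mathcal F}$ is a simulation. It is symmetric for $\mathcal L$, it preserves initials for $\mathcal L_r$, and it is contained in $\le_{\mathcal L_n}^{-1}$ for $\mathcal L_{n+1}$. ∎

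## 3. Nested specifications

### 3.1. Rules

Fix a countable signature $\Sigma$ of operators of finite rank. Let $\mathsf T(S)$ be the set of terms built from $\Sigma$ and a set $S$ of additional constants. Thus $\mathsf T(\emptyset)$ is the set of closed terms. We use state variables $x,y,\dots$, distribution variables $\mu$, open terms $t$, and distribution terms
$$\theta::=\mu\ \Big|\ \delta_t\ \Big|\ f(\theta_1,\dots,\theta_n)\ \Big|\ \sum_{i\in I}p_i\theta_i .$$
A *valuation* $\rho$ maps state variables into $\mathsf T(S)$ and distribution variables into $\Delta(\mathsf T(S))$. It extends to all terms. Here $\delta_t$ denotes a Dirac distribution, the sum a countable convex combination, and $f(\theta_1,\dots,\theta_n)$ the image of the product distribution under $f$.

**Definition 3.1 (Nested format).** A *binder* is either $t\xrightarrow{a}\mu$, which binds $\mu$ and reads the variables of $t$, or $y\leftarrow\theta$, which binds $y$ and reads the variables of $\theta$.

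A *binder list over* a set $X$ of variables is a well-ordered sequence $\Lambda$ of binders. They bind distinct variables outside $X$, and each reads only variables that lie in $X$ or were bound earlier. We write $X_\Lambda$ for $X$ together with the bound variables.

*Conditions over $X$* are generated by
$$\gamma::= t\overset{a}{\nrightarrow}\ \ \Big|\ \ \bigwedge_{j\in J}\gamma_j\ \ \Big|\ \ \exists\Lambda.\gamma'\ \ \Big|\ \ \Pr\nolimits_{y\sim\theta}[\gamma'']\trianglerighteq q .$$
Here $t$ and $\theta$ have their variables in $X$, the $\gamma_j$ and $\Lambda$ are over $X$, $\gamma'$ is over $X_\Lambda$, $\gamma''$ is over $X\cup\{y\}$ with $y\notin X$, and ${\trianglerighteq}\in\{>,\ge\}$.

A *rule* has the form
$$\frac{\Lambda\qquad\gamma}{f(x_1,\dots,x_n)\xrightarrow{a}\theta}$$
with the $x_i$ distinct, $\Lambda$ over $X=\{x_1,\dots,x_n\}$, and $\gamma$ and $\theta$ over $X_\Lambda$. A *specification* $P$ is any set of rules. Its *width* $\kappa_P$ is the least infinite cardinal that bounds the sizes of its binder lists and conjunctions.

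We single out three properties of a specification.

- It is *positive* if no condition $t\overset{a}{\nrightarrow}$ occurs in it.
- It has *bounded lookahead* if no binder list contains an infinite sequence of binders, each reading the variable bound by the previous one.
- It has *no lookahead* if the premises of each rule are just binders $t\xrightarrow{a}\mu$ and conditions $t\overset{a}{\nrightarrow}$, with $\mathrm{var}(t)\subseteq\{x_1,\dots,x_n\}$.

PGSOS rules are rules without lookahead in which each such $t$ is a variable.

**Example 3.2.** Let $0$ be a constant without rules. The first rule below passes on an $a$-step only if it is unlikely to enable an error $e$. The second has unbounded lookahead and detects an infinite $a$-path.
$$\frac{x\xrightarrow{a}\mu\qquad \Pr_{y\sim\mu}[\,y\overset{e}{\nrightarrow}\,]\ge\frac9{10}}{\mathit{safe}(x)\xrightarrow{a}\mathit{safe}(\mu)}
\qquad\qquad
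\frac{x\xrightarrow{a}\mu_0\quad y_0\leftarrow\mu_0\quad y_0\xrightarrow{a}\mu_1\quad y_1\leftarrow\mu_1\ \cdots}{\mathit{div}(x)\xrightarrow{b}\delta_0}$$
A recursive definition $F(\vec x):=t$, where $t$ may contain $F$, is expressed by the rules with premise $t\xrightarrow{a}\mu$ and conclusion $F(\vec x)\xrightarrow{a}\mu$, one for each $a$.

### 3.2. Semantics

Let $U$ be a set of transitions on $\mathsf T(S)$, and let $N\subseteq\mathsf T(S)\times A$ be a set of assumed *refusals*. In $(U,N)$, a valuation $\rho$ satisfies:

- $t\xrightarrow{a}\mu$ if $\rho(t)\xrightarrow{a}\rho(\mu)$ is in $U$;
- $y\leftarrow\theta$ if $\rho(y)\in\mathrm{supp}(\rho(\theta))$;
- $t\overset{a}{\nrightarrow}$ if $(\rho(t),a)\in N$;
- a conjunction, or a binder list, if it satisfies all its members;
- $\exists\Lambda.\gamma$ if some extension of $\rho$ satisfies $\Lambda$ and $\gamma$;
- $\Pr_{y\sim\theta}[\gamma]\trianglerighteq q$ if $\rho(\theta)$ gives mass $\trianglerighteq q$ to the set of those $u$ for which $\rho[y\mapsto u]$ satisfies $\gamma$.

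Satisfaction is monotone in $U$ and $N$. We call $U$ *$N$-closed* if it contains the conclusion of every rule instance whose premises are satisfied in $(U,N)$.

For a PTS $B$ with state set $S$, let $\Gamma_B(N)$ be the least $N$-closed set containing $B$. A constant $s\in S$ has the same transitions in $\Gamma_B(N)$ as in $B$. Put
$$G_B(N)=\{(u,a)\mid u\text{ has no $a$-transition in }\Gamma_B(N)\}.$$
The map $\Gamma_B$ is monotone and $G_B$ is antitone.

Negative premises may leave transitions undetermined, so we allow this for arguments too. An *argument system* is a pair $B=(B^!,B^?)$ of PTSs on the same states, giving the *certain* and the *possible* transitions. We treat it as one PTS with labels in $A\times\{!,?\}$, and write $\langle a\rangle^m$ for the modality of *mode* $m\in\{!,?\}$. An ordinary PTS is the case $B^!=B^?$, where modes can be omitted. We abbreviate $\Gamma_{B^m}$ and $G_{B^m}$ to $\Gamma^m_B$ and $G^m_B$.

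**Definition 3.3 (Model).** For an argument system $B$ define
$$N_\alpha=\bigcup_{\beta<\alpha}G^?_BG^!_B(N_\beta).$$
This sequence increases to the least fixed point $K^!_B$ of $G^?_BG^!_B$. Put $K^?_B=G^!_B(K^!_B)$. The *model* $P[B]$ has state set $\mathsf T(S)$ and transitions $P[B]^m=\Gamma^m_B(K^m_B)$. We write $\mathcal M=P[\emptyset]$, and call $P$ *complete* if $\mathcal M^!=\mathcal M^?$.

This is the alternating fixed point construction [VG93], and $\mathcal M$ is the least three-valued stable model used in [DLG15, vG17]. Positive specifications and PGSOS specifications are complete. If $B$ has at most $\kappa$ states, with $\kappa$ infinite, then $|\mathsf T(S)\times A|\le\kappa$, and so $N_{\kappa^+}=K^!_B$. An ordinal $\varepsilon$ with $N_\varepsilon=K^!_B$ for *every* $B$ is a *stage bound* for $P$.

A complete specification has *compositional initials* if $\mathrm{init}(f(p_1,\dots,p_n))$ depends only on $f$ and the sets $\mathrm{init}(p_i)$, for closed terms $p_i$.

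**Lemma 3.4.** *A specification without lookahead has a stage bound. If it is complete, it has compositional initials.*

**Proposition 3.5.** *Every well-founded single-sorted ntμfθ/ntμxθ specification has the same model $\mathcal M$ as a nested specification. Positive specifications translate to positive ones.*

Both proofs are in the Appendix, where we also state precisely the version of the ntμfθ/ntμxθ format that we use.

## 4. Ruloids

### 4.1. Transfer of derivations

A relation $R\subseteq\mathsf T(S)\times\mathsf T(S')$ is *compatible* if $u_i\,R\,v_i$ for all $i$ implies $f(\vec u)\,R\,f(\vec v)$. The *compatible closure* of $Q$ is the least compatible relation containing $Q$. We say that $R$ *carries* $N$ into $N'$ if $(u,a)\in N$ and $u\,R\,v$ imply $(v,a)\in N'$. Two valuations are *$R$-related* if they are related by $R$ on state variables and by $R^\dagger$ on distribution variables.

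**Lemma 4.1.** *Let $R$ be compatible, and let $\rho,\rho'$ be $R$-related valuations on $X$.*

1. *For all $t$ and $\theta$ over $X$, $\rho(t)\,R\,\rho'(t)$ and $\rho(\theta)\,R^\dagger\,\rho'(\theta)$.*
2. *Suppose that $R$ is a simulation from $U$ to $U'$ and carries $N$ into $N'$. If an extension of $\rho$ satisfies a binder list in $(U,N)$, then an extension of $\rho'$ that is $R$-related to it satisfies the list in $(U',N')$. If $\rho$ satisfies a condition in $(U,N)$, then $\rho'$ satisfies it in $(U',N')$.*

*Proof.* (1) Use induction on terms, taking products and convex combinations of matchings.

(2) Extend $\rho'$ along the well-order of the list. At $t\xrightarrow{a}\mu$, part (1) and the simulation property give a value for $\mu$. At $y\leftarrow\theta$, part (1) gives a matching of $\rho(\theta)$ and $\rho'(\theta)$. Give $y$ a value that this matching pairs, with positive weight, with its value on the left.

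For conditions we use induction. Negative conditions and conjunctions are immediate, and $\exists\Lambda.\gamma$ follows from the claim on lists. For $\Pr_{y\sim\theta}[\gamma]\trianglerighteq q$, let $w$ be a matching of $\rho(\theta)$ and $\rho'(\theta)$ supported in $R$. Let $E$ and $E'$ be the sets of values of $y$ that satisfy $\gamma$ on the two sides. By induction, $w(u,v)>0$ and $u\in E$ imply $v\in E'$. Hence $\rho(\theta)(E)\le\rho'(\theta)(E')$. ∎

The next lemma adapts the classical congruence argument of [GV92, BG96] to two different systems.

**Lemma 4.2 (Transfer).** *Let $B,B'$ be PTSs, let $R$ be the compatible closure of $Q\subseteq\mathsf T(S)\times\mathsf T(S')$, and let $R$ carry $N$ into $N'$. Suppose that, whenever $u\,Q\,v$, each transition of $u$ in $\Gamma_B(N)$ is matched with respect to $R$ by $v$ in $\Gamma_{B'}(N')$. Then $R$ is a simulation from $\Gamma_B(N)$ to $\Gamma_{B'}(N')$.*

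The last hypothesis holds in particular when $Q$ is a simulation from $B$ to $B'$.

*Proof.* Let $U$ consist of the transitions $u\xrightarrow{a}\pi$ of $\Gamma_B(N)$ that are matched by every $v$ with $u\,R\,v$. Then $R$ is a simulation from $U$ to $\Gamma_{B'}(N')$. It suffices to show that $U$ contains $B$ and is $N$-closed.

If $u\in S$, then $u\,R\,v$ implies $u\,Q\,v$, so $B\subseteq U$. Now let $f(\vec u)\xrightarrow{a}\pi$ be the conclusion of a rule instance satisfied in $(U,N)$. It lies in $\Gamma_B(N)$. Let $f(\vec u)\,R\,v$. If this pair is in $Q$, the hypothesis applies. Otherwise $v=f(\vec v)$ with $u_i\,R\,v_i$, and Lemma 4.1 gives a matching instance of the same rule. ∎

As a first application, closed terms can be treated as arguments. Take $\mathcal M$ itself as an argument system, and write $[p]$ for the constant that stands for the closed term $p$. Let $e$ erase all brackets.

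**Proposition 4.3.** *A term $u$ satisfies the same formulae in $P[\mathcal M]$ as $e(u)$ does in $\mathcal M$. Moreover, $K^m_{\mathcal M}=e^{-1}(K^m_\emptyset)$ for both modes.*

*Proof.* The graph $E$ of $e$ is the compatible closure of the pairs $([p],p)$. Write $K^m$, $\Gamma$, $G$ and $N_\alpha$ for the objects belonging to $B=\emptyset$. Since $\mathcal M^m=\Gamma(K^m)$, Lemma 4.2 gives two facts.

- (i) If $K\supseteq K^m$ and $N\subseteq e^{-1}(K)$, then $E$ is a simulation from $\Gamma^m_{\mathcal M}(N)$ to $\Gamma(K)$. Hence $G^m_{\mathcal M}(N)\supseteq e^{-1}(G(K))$.
- (ii) If $K\subseteq K^m$ and $N\supseteq e^{-1}(K)$, then $E^{-1}$ is a simulation from $\Gamma(K)$ to $\Gamma^m_{\mathcal M}(N)$. Hence $G^m_{\mathcal M}(N)\subseteq e^{-1}(G(K))$.

Together they give $G^m_{\mathcal M}(e^{-1}(K^m))=e^{-1}(G(K^m))$. So $e^{-1}(K^!)$ is a fixed point of $G^?_{\mathcal M}G^!_{\mathcal M}$, and it contains $K^!_{\mathcal M}$.

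For the converse, suppose $e^{-1}(N_\beta)\subseteq K^!_{\mathcal M}$. By (ii), $K^?_{\mathcal M}\subseteq e^{-1}(G(N_\beta))$. Since $G(N_\beta)\supseteq K^?$, fact (i) gives
$$K^!_{\mathcal M}=G^?_{\mathcal M}(K^?_{\mathcal M})\supseteq e^{-1}(GG(N_\beta)).$$
By induction, $e^{-1}(N_\alpha)\subseteq K^!_{\mathcal M}$ for all $\alpha$. This proves the second claim for mode $!$, and mode $?$ follows by applying $G^!_{\mathcal M}$.

Now (i) and (ii) show that $E\cup E^{-1}$ is a symmetric simulation on the disjoint union of $P[\mathcal M]$ and $\mathcal M$. Theorem 2.3 gives the first claim. ∎

### 4.2. Ruloids

Fix a set $\mathcal V$ of $\kappa_P$ state variables that contains $x_1,x_2,\dots$. A *shape* is a term whose variable occurrences, read from left to right, are $x_1,\dots,x_n$ for some $n\geq 0$. Each $u\in\mathsf T(S)$ is uniquely of the form $\sigma_u(t_u)$, with $t_u$ a shape and $\sigma_u:\mathrm{var}(t_u)\to S$.

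**Definition 4.4 (Ruloid).** A *ruloid* for a shape $t$ is a triple $(H,N,t\xrightarrow{a}\Theta)$ such that:

- $H$ is a PTS on a set $V$ with $\mathrm{var}(t)\subseteq V\subseteq\mathcal V$;
- $N\subseteq\mathsf T(V)\times A$;
- $t\xrightarrow{a}\Theta$ belongs to $\Gamma_H(N)$.

It is *well-founded* if $H$ is.

Thus the rules derive the conclusion from the positive premises $H$ and the negative premises $N$. The ruloids form a set that depends on $P$ only. A map $h:V\to S$ extends to terms and refusals, and to distributions by taking images.

**Theorem 4.5 (Ruloid theorem).** *Let $B$ be a PTS on $S$, let $t$ be a shape, and let $\sigma:\mathrm{var}(t)\to S$. Then $\sigma(t)\xrightarrow{a}\pi$ belongs to $\Gamma_B(N)$ if and only if there are a ruloid $(H,N',t\xrightarrow{a}\Theta)$ and a map $h:V\to S$ extending $\sigma$ such that*

- *the graph of $h$ is a simulation from $H$ to $B$, and*
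- *$h(N')\subseteq N$ and $h(\Theta)=\pi$.*

*If $P$ has bounded lookahead, the ruloid can be chosen well-founded.*

*Proof.* The "if" direction is Lemma 4.2 for the graph of $h$. For the other direction we take two steps.

*Step 1: a ruloid of unrestricted size.* Let $\hat B$ be $B$ with a new state $x$ for each $x\in\mathrm{var}(t)$, having the transitions of $\sigma(x)$. Let $h$ extend $\sigma$ by the identity on $S$, and put $\hat N=h^{-1}(N)$. The graph of $h$ and its converse are simulations. Lemma 4.2, applied to the converse, gives $t\xrightarrow{a}\Theta$ in $\Gamma_{\hat B}(\hat N)$ with $h(\Theta)=\pi$. For bounded lookahead we use instead the well-founded $\hat B$ of Lemma A.1.

*Step 2: pruning.* Call a set *small* if it has at most $\kappa_P$ elements. Let $U$ consist of the transitions that lie in $\Gamma_{B_1}(N_1)$ for some small sets $B_1\subseteq\hat B$ and $N_1\subseteq\hat N$. Clearly $\hat B\subseteq U$.

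A binder list or condition that is satisfied in $(U,\hat N)$ is already satisfied in small subsets of $U$ and $\hat N$. This follows by induction on conditions, because lists and conjunctions are small and supports are countable. A small union of small sets is small, so $U$ is $\hat N$-closed. Hence $t\xrightarrow{a}\Theta$ lies in some such $\Gamma_{B_1}(N_1)$.

Let $V$ consist of $\mathrm{var}(t)$ and the states occurring in $B_1$ or $N_1$. It is small. Let $H$ be $B_1$ with state set $V$. Lemma 4.2, applied to the identity on $V$, shows that $t\xrightarrow{a}\Theta$ lies in $\Gamma_H(N_1)$. Restrict $h$ to $V$, and rename $V$ into $\mathcal V$ while fixing $\mathrm{var}(t)$. ∎

**Example 4.6.** Let $H$ have the single transition $x_1\xrightarrow{a}\frac9{10}\delta_{y}+\frac1{10}\delta_{z}$, and let $N=\{(y,e)\}$. These are the premises of a ruloid with conclusion
$$\mathit{safe}(x_1)\xrightarrow{a}\tfrac9{10}\delta_{\mathit{safe}(y)}+\tfrac1{10}\delta_{\mathit{safe}(z)}.$$

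### 4.3. Related work

Ruloids originate in [BIM95]. In [CGT18] they come in two kinds: one derives a transition with a symbolic target, and the other expands that target into a distribution over terms. A quantitative premise makes the existence of a transition depend on such an expansion, so Definition 4.4 merges the two kinds.

The constructions of [BFvG04, CGT18] remove a negative premise by denying one premise of each rule that could contradict it. We postpone this step to the level of formulae, where it becomes negation. Derived probabilistic rules with lookahead also occur in the pntree reduction of [LGD12], which does not decompose formulae.

## 5. The decomposition method

### 5.1. Decomposition of formulae in $\mathcal L$

A *decomposition mapping* $\xi$ assigns formulae to variables. We write $\sigma\models\xi$ if $\sigma(\zeta)\models\xi(\zeta)$ for every variable $\zeta$ in its domain.

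A *family* $F$ assigns to each shape $t$ a set $F(t)$ of decomposition mappings on $\mathrm{var}(t)$. Over an argument system $B$ it denotes
$$[\![F]\!]=\{u\in\mathsf T(S)\mid\sigma_u\models\xi\text{ in $B$ for some }\xi\in F(t_u)\}.$$
A *refusal family* $\mathcal N=(\mathcal N_b)_{b\in A}$ consists of one family for each action, and denotes $[\![\mathcal N]\!]=\{(u,b)\mid u\in[\![\mathcal N_b]\!]\}$.

Unions of families are taken pointwise. Conjunction and negation are as in [FvGW06, CGT18]:
$$\Big(\bigwedge_jF_j\Big)(t)=\Big\{x\mapsto\bigwedge_j\xi_j(x)\ \Big|\ \xi_j\in F_j(t)\text{ for all }j\Big\},$$
$$(\neg F)(t)=\Big\{x\mapsto\bigwedge_{\xi\in g^{-1}(x)}\neg\xi(x)\ \Big|\ g:F(t)\to\mathrm{var}(t)\Big\}.$$
These operations denote union, intersection and complement. For the complement, note that $\sigma$ falsifies every $\xi\in F(t)$ exactly when one can choose for each $\xi$ a variable $g(\xi)$ at which it fails. The empty conjunction $\top$ denotes $\mathsf T(S)$.

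**Definition 5.1 (Settings).** We work in one of two settings.

- In the *$\kappa$-setting*, for a cardinal $\kappa\ge\kappa_P$, all ruloids are used and $\chi$ means $\chi^{\kappa^+}$. The *admissible* argument systems are those with at most $\kappa$ states.
- In the *uniform setting*, for $P$ with bounded lookahead, only well-founded ruloids are used and $\chi$ means $\chi^{\mathrm{wf}}$. All argument systems are admissible.

Let $(F_k)_k$ be families, and let $C$ be a set of pairs $(u,k)$ with $u\in\mathsf T(V)$. A *labelling for $C$* is obtained by choosing $\xi_{u,k}\in F_k(t_u)$ for each $(u,k)\in C$ and putting, for $y\in V$,
$$\lambda(y)=\bigwedge\{\xi_{u,k}(x)\mid(u,k)\in C,\ \sigma_u(x)=y\}.$$
We use two facts about labellings.

- **(L1)** Let $Q\subseteq V\times S$ respect a labelling for $C$, and let $R$ be its compatible closure. If $(u,k)\in C$ and $u\,R\,v$, then $v\in[\![F_k]\!]$. Indeed, $t_v=t_u$ and $\sigma_u(x)\,Q\,\sigma_v(x)$ for every $x$, so $\sigma_v\models\xi_{u,k}$.
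- **(L2)** Let $h:V\to S$ satisfy $h(u)\in[\![F_k]\!]$ for all $(u,k)\in C$. Then the graph of $h$ respects some labelling for $C$. Indeed, $h(u)$ has shape $t_u$, so we can choose $\xi_{u,k}$ with $h\circ\sigma_u\models\xi_{u,k}$.

**Definition 5.2 (Diamond of families).** Let $r$ be a distribution with support $I$, disjoint from $A$. Let $F_i$, for $i\in I$, be families, and let $\mathcal N$ be a refusal family. Put $F_b=\mathcal N_b$ for $b\in A$. The family $D^m_a(\mathcal N;\bigoplus r_iF_i)$ assigns to a shape $t$ all mappings obtained as follows.

1. Choose a ruloid $(H,N,t\xrightarrow{a}\Theta)$.
2. Choose a matching $w$ of $\Theta$ and $r$.
3. Choose a labelling $\lambda$ for $N\cup\mathrm{supp}(w)$.
4. Map each $x\in\mathrm{var}(t)$ to the formula $\chi(x)$ of $H$ and $\lambda$, reading the transitions of $H$ in mode $m$.

**Proposition 5.3.** *Let $B$ be admissible. A term $u$ lies in $[\![D^m_a(\mathcal N;\bigoplus r_iF_i)]\!]$ if and only if there are a transition $u\xrightarrow{a}\pi$ in $\Gamma^m_B([\![\mathcal N]\!])$ and a matching of $\pi$ and $r$ supported in $\{(v,i)\mid v\in[\![F_i]\!]\}$.*

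*Proof.* Write $u=\sigma(t)$ with $t$ a shape.

($\Rightarrow$) Suppose $\sigma$ satisfies a mapping built from $(H,N,t\xrightarrow{a}\Theta)$, $w$ and $\lambda$. By Lemma 2.2 there is a simulation $Q$ from $H$ to $B^m$ that respects $\lambda$ and contains every pair $(x,\sigma(x))$. Let $R$ be its compatible closure. Then $t\,R\,u$, and by (L1) $R$ carries $N$ into $[\![\mathcal N]\!]$.

Lemma 4.2 gives $u\xrightarrow{a}\pi$ in $\Gamma^m_B([\![\mathcal N]\!])$ with $\Theta\,R^\dagger\,\pi$. Glue the corresponding matching of $\pi$ and $\Theta$ with $w$. If the result gives positive weight to $(v,i)$, then $u'\,R\,v$ and $w(u',i)>0$ for some $u'$. So $v\in[\![F_i]\!]$ by (L1).

($\Leftarrow$) Let $w'$ be the given matching. Theorem 4.5 provides a ruloid $(H,N,t\xrightarrow{a}\Theta)$, well-founded in the uniform setting, and a map $h$ with $h(N)\subseteq[\![\mathcal N]\!]$ and $h(\Theta)=\pi$. For $u'\in\mathrm{supp}(\Theta)$ put
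$$w(u',i)=\Theta(u')\,w'(h(u'),i)/\pi(h(u')).$$
This is a matching of $\Theta$ and $r$, and $h(u')\in[\![F_k]\!]$ for all $(u',k)\in N\cup\mathrm{supp}(w)$. By (L2), the graph of $h$ respects a labelling for this set. It is also a simulation from $H$ to $B^m$. Lemma 2.2 gives $\sigma(x)=h(x)\models\chi(x)$ for all $x\in\mathrm{var}(t)$. ∎

We can now run Definition 3.3 on families. Define
$$\Psi^m(\mathcal N)_a=\neg D^m_a(\mathcal N;1\top),\qquad\qquad \mathcal N^{(\alpha)}=\bigcup_{\beta<\alpha}\Psi^?\Psi^!(\mathcal N^{(\beta)}).$$
By Proposition 5.3 and induction on $\alpha$, every admissible $B$ satisfies
$$[\![\Psi^m(\mathcal N)]\!]=G^m_B([\![\mathcal N]\!]),\qquad\qquad[\![\mathcal N^{(\alpha)}]\!]=N_\alpha. \tag{1}$$

**Definition 5.4 (Decomposition).** If $P$ is positive, let $\mathcal K^!$ and $\mathcal K^?$ be the empty refusal family. Otherwise put $\mathcal K^!=\mathcal N^{(\varepsilon)}$ and $\mathcal K^?=\Psi^!(\mathcal K^!)$. Here $\varepsilon=\kappa^+$ in the $\kappa$-setting, and $\varepsilon$ is a stage bound in the uniform setting. Define families $F_\varphi$ by
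$$F_{\neg\varphi}=\neg F_\varphi,\qquad F_{\bigwedge\varphi_j}=\bigwedge F_{\varphi_j},\qquad F_{\langle a\rangle^m\bigoplus r_i\varphi_i}=D^m_a\Big(\mathcal K^m;\bigoplus r_iF_{\varphi_i}\Big).$$

An open term $t$ has the form $\varsigma(t_0)$, for a shape $t_0$ and a map $\varsigma$ onto $\mathrm{var}(t)$. The set $t^{-1}(\varphi)$ consists of the mappings $y\mapsto\bigwedge_{\varsigma(x)=y}\xi(x)$ with $\xi\in F_\varphi(t_0)$.

For a distribution term $\theta$, the mappings $\eta\in\theta^{-1}(\bigoplus r_i\varphi_i)$ are obtained as follows. Choose $V\subseteq\mathcal V$ and a valuation $\rho$ of $\mathrm{var}(\theta)$ with values in $V$ and $\Delta(V)$. Choose a matching $w$ of $\rho(\theta)$ and $r$, and a labelling $\lambda$ for $\mathrm{supp}(w)$ from the families $F_{\varphi_i}$. Put
$$\eta(x)=\lambda(\rho(x)),\qquad\qquad \eta(\mu)=\bigoplus_{y\in\mathrm{supp}(\rho(\mu))}\rho(\mu)(y)\,\lambda(y).$$

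No argument system is mentioned in this definition.

**Theorem 5.5 (Decomposition theorem).** *Let $P$ be any nested specification and let $\kappa\ge\kappa_P$. Let $B$ be any argument system with at most $\kappa$ states, and let $\sigma$ assign states and distributions of $B$ to the variables. In the $\kappa$-setting, for all $t$, $\theta$, $\varphi$ and $\psi$,*
$$\sigma(t)\models\varphi\text{ in }P[B]\iff\sigma\models\xi\text{ in $B$ for some }\xi\in t^{-1}(\varphi),$$
$$\sigma(\theta)\models\psi\text{ in }P[B]\iff\sigma\models\eta\text{ in $B$ for some }\eta\in\theta^{-1}(\psi).$$
*Moreover:*

1. *The same equivalences hold for closed substitutions $\sigma$, with both sides read in $\mathcal M$.*
2. *If $P$ has bounded lookahead, and is positive or has a stage bound, then in the uniform setting they hold for argument systems of every cardinality.*

*Proof.* Let $B$ be admissible, in either setting. We have
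$$\Gamma^m_B([\![\mathcal K^m]\!])=P[B]^m. \tag{2}$$
For positive $P$ this holds because $\Gamma^m_B$ ignores its argument. Otherwise (1) and the choice of $\varepsilon$ give $[\![\mathcal K^m]\!]=K^m_B$.

By induction on $\varphi$, $[\![F_\varphi]\!]$ is the set of terms that satisfy $\varphi$ in $P[B]$. The Boolean cases were noted above, and the diamond case is Proposition 5.3 together with (2). For $t=\varsigma(t_0)$ it follows that $\sigma(t)\models\varphi$ iff $\sigma\circ\varsigma\models\xi$ for some $\xi\in F_\varphi(t_0)$. This is the first equivalence.

Let $\psi=\bigoplus r_i\varphi_i$, and suppose $\sigma\models\eta$ with $\eta$ built from $\rho$, $w$ and $\lambda$. Let $R$ be the compatible closure of $\{(y,s)\mid s\models\lambda(y)\}$. Then $\rho$ and $\sigma$ are $R$-related, so $\rho(\theta)\,R^\dagger\,\sigma(\theta)$ by Lemma 4.1. Gluing with $w$ and using (L1) gives $\sigma(\theta)\models\psi$.

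Conversely, suppose $\sigma(\theta)\models\psi$. On $\mathrm{var}(\theta)$ the valuation $\sigma$ involves only countably many states. So there are $V\subseteq\mathcal V$, $\rho$ and $h:V\to S$ with $h\circ\rho=\sigma$ on $\mathrm{var}(\theta)$. Pull the witnessing matching back along $h$, as in Proposition 5.3, and choose $\lambda$ by (L2). The resulting $\eta$ satisfies $\sigma\models\eta$.

This proves the main claim and item 2. Item 1 is the case $B=\mathcal M$, which has countably many states, combined with Proposition 4.3. ∎

For one fixed model, a congruence theorem already yields *some* decomposition, by listing characteristic formulae of all satisfying arguments. The decomposition above is built from the rules alone and serves all admissible arguments. Section 5.2 shows that it also respects sublogics. By Lemma 3.4, item 2 covers all specifications without lookahead, and in particular PGSOS.

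**Example 5.6.** Take the ruloid of Example 4.6 and the formula $\langle a\rangle\top$, and omit modes. The refusal $(y,e)$ labels $y$ with a formula that expresses $\bar e$. Up to logical equivalence, the resulting mapping in $\mathit{safe}(x_1)^{-1}(\langle a\rangle\top)$ is
$$x_1\mapsto\langle a\rangle\big(\tfrac9{10}\bar e\oplus\tfrac1{10}\top\big).$$

**Proposition 5.7.** *Neither hypothesis of Theorem 5.5(2) can be dropped. There is a one-rule specification with bounded lookahead, and there is a positive one-rule specification, such that for some term no set of mappings decomposes $\langle b\rangle\top$ over all PTSs.*

*Proof.* For an ordinal $\Omega$, let $O_\Omega$ have states $\alpha<\Omega$ and transitions $\alpha\xrightarrow{a}\delta_\beta$ for $\beta<\alpha$. Consider the rule
$$\frac{x\xrightarrow{a}\mu\qquad x'\leftarrow\mu\qquad g(y,x')\overset{b}{\nrightarrow}}{g(x,y)\xrightarrow{b}\delta_0}.$$
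By induction on the natural sum of $\alpha$ and $\beta$, the term $g(\alpha,\beta)$ has a $b$-transition, in either mode, iff $\alpha>\beta$. Suppose a set $\Xi$ of mappings decomposes $\langle b\rangle\top$ for $g(x,y)$, and take an infinite cardinal $\Omega>|\Xi|$. Each pair $(\alpha+1,\alpha)$ satisfies a member of $\Xi$. So two such pairs, with $\alpha<\alpha'$, satisfy the same member. Then $(\alpha+1,\alpha')$ satisfies it too, although $\alpha+1\le\alpha'$. This is a contradiction.

For the second claim take $\mathit{div}$ from Example 3.2. The obstruction is the familiar one that infinite paths are not modally definable. Let the ordinal $\alpha$ bound the modal depths of the formulae in $\Xi$. Add to $O_{\alpha+1}$ a state $\ell$ with Dirac $a$-transitions to all states, itself included.

By induction on formulae, $\ell$ and any $\beta\le\alpha$ agree on formulae of depth at most $\beta$. In the diamond case, let $d<\beta$ bound the depths of the immediate state subformulae. Every step of $\beta$ is a step of $\ell$, and a step of $\ell$ that $\beta$ lacks is answered by $\beta\xrightarrow{a}\delta_d$. So $\Xi$ cannot separate $\ell$ from $\alpha$. Yet $\mathit{div}(\ell)$ performs $b$ and $\mathit{div}(\alpha)$ does not. ∎

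The first argument uses no property of $\mathcal L$, so a stronger logic would not help there.

### 5.2. Decomposition of formulae in $\mathcal L_n$ and $\mathcal L_r$

In this subsection $P$ is complete and all modalities are read in mode $!$.

For $\mathcal L_r$ we use a different refusal family. For $I\subseteq A$ let $\iota(I)=\bigwedge_{b\in I}\langle b\rangle\top\wedge\bigwedge_{b\notin I}\bar b$, which lies in $\mathcal L_r$. Put
$$\mathcal K_a(t)=\{x\mapsto\iota(\mathrm{init}(\sigma(x)))\mid\sigma\text{ closed},\ a\notin\mathrm{init}(\sigma(t))\}.$$
The *ready decomposition* is Definition 5.4 with $\mathcal K^!=\mathcal K$ and with the base case $F_{\bar a}=\mathcal K_a$.

**Theorem 5.8 (Decomposition theorem II).**

1. *If $P$ is positive and $\varphi\in\mathcal L_n$, then all mappings in $t^{-1}(\varphi)$ take values in $\mathcal L_n$.*
2. *If $P$ is complete and has compositional initials, then the ready decomposition satisfies Theorem 5.5(1) for $\mathcal L_r$. For $\varphi\in\mathcal L_r$, all its mappings take values in $\mathcal L_r$.*

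*The same holds for distribution formulae built from these classes.*

*Proof.* Labellings and the formulae $\chi$ are built with conjunctions and diamonds only. So if the mappings in $\mathcal N$ and in the $F_i$ take values in a positively closed class, so do those in $D^m_a(\mathcal N;\bigoplus r_iF_i)$. The same is true of conjunctions of families, and of the state formulae occurring in the mappings $\eta$.

(1) The refusal family is empty, and negating a family with values in $\mathcal L_n$ gives one with values in $\mathcal L_{n+1}$. The claim follows by induction on $n$ and $\varphi$.

(2) The family $\mathcal K$ takes values in $\mathcal L_r$, which gives the second claim. By compositionality, $\mathrm{init}(\sigma(t))$ depends only on $t$ and the sets $\mathrm{init}(\sigma(x))$. So over $B=\mathcal M$,
$$[\![\mathcal K]\!]=\{(u,a)\mid a\notin\mathrm{init}(e(u))\}.$$
By completeness and Proposition 4.3 this set is $K^!_{\mathcal M}$, and $[\![\mathcal K_a]\!]$ is the set of terms satisfying $\bar a$. Thus (2) and the new base case hold, and the proof of Theorem 5.5 applies. ∎

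### 5.3. (Pre)congruence theorems

**Theorem 5.9 ((Pre)congruence theorem).** *Let $P$ be a nested specification.*

1. *Bisimilarity on $\mathcal M$ is a congruence, whether or not $P$ is complete.*
2. *If $P$ is positive, then similarity and every $\sqsubseteq_n$ are precongruences.*
3. *If $P$ is complete and has compositional initials, then ready similarity is a precongruence. This applies to all complete specifications without lookahead.*
4. *Let $P$ be complete, and suppose that for all closed $p,p'$ some term $p+p'$ has exactly the transitions of $p$ and of $p'$. Then ready similarity is a precongruence only if $P$ has compositional initials.*

*Proof.* For items 1–3, let $\preceq$ be the relation in question and $\mathcal F$ its class from Theorem 2.3. Let $\sigma(x)\preceq\sigma'(x)$ for all $x\in\mathrm{var}(t)$, and let $\sigma(t)\models\varphi$ with $\varphi\in\mathcal F$. By Theorems 5.5 and 5.8, $\sigma\models\xi$ for some $\xi\in t^{-1}(\varphi)$ with values in $\mathcal F$. Then $\sigma'\models\xi$, so $\sigma'(t)\models\varphi$. Hence $\sigma(t)\preceq\sigma'(t)$. The last sentence of item 3 is Lemma 3.4.

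For item 4, let $\mathrm{init}(p_i)=\mathrm{init}(p_i')$ for all $i$. Then $p_i\sqsubseteq_rp_i+p_i'$ and $p_i'\sqsubseteq_rp_i+p_i'$. So $f(\vec p)$ and $f(\vec p\,')$ both have the initials of $f(p_1+p_1',\dots,p_n+p_n')$. ∎

For complete ntμfθ/ntμxθ specifications, item 1 is known [LGD12, DGL16]. For incomplete specifications without probabilities, see [vG17]. Items 2 and 3 extend [CGT18] beyond PGSOS.

The criterion in item 3 admits some lookahead. For instance, give $\mathit{safe}$ a second rule, with premise $x\xrightarrow{a}\mu$ and conclusion $\mathit{safe}(x)\xrightarrow{a}\delta_0$. Then $\mathrm{init}(\mathit{safe}(p))=\mathrm{init}(p)\cap\{a\}$, although the first rule tests refusals of derivatives.

### 5.4. Recursion

Recursive definitions are operators of the format (Example 3.2), so Theorem 5.9 allows their parameters to be replaced. A *full* (pre)congruence [vG17] also allows their bodies to be replaced.

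Consider two systems of operators $F_j$ and $F'_j$, for $j\in J$, whose only rules are those of the definitions
$$F_j(\vec x):=t_j[F_k(\vec x)/y_k]_{k\in J},\qquad\qquad F'_j(\vec x):=t'_j[F'_k(\vec x)/y_k]_{k\in J}.$$

**Theorem 5.10.** *Let $P$ be positive and let $\preceq$ be $\sqsubseteq$ or $\sim$. If $\sigma(t_j)\preceq\sigma(t'_j)$ for all $j$ and all closed $\sigma$, then $F_j(\vec p)\preceq F'_j(\vec p)$ for all $j$ and all closed $\vec p$.*

*Proof.* We adapt the strategy of [vG17] for tyft/tyxt rules. Let $R$ be the least compatible relation on closed terms such that $u_i\,R\,v_i$ for all $i$ implies $F_j(\vec u)\,R\,F'_j(\vec v)$. It is reflexive. Put $Q=R;{\preceq}$. By Theorem 5.9, $Q$ is compatible, and $Q;{\preceq}=Q$.

Let $U$ consist of the transitions $u\xrightarrow{a}\pi$ of $\mathcal M$ that are matched, with respect to $Q$, by every $v$ with $u\,Q\,v$. We show that $U$ is closed under the rules. Let $u\xrightarrow{a}\pi$ be the conclusion of an instance satisfied in $U$, and let $u\,R\,v_0\preceq v$. There are two cases.

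- $u=f(\vec u)$ and $v_0=f(\vec v)$, with $R$-related arguments. Lemma 4.1 for $Q$ gives a matching transition of $v_0$. Gluing gives one of $v$.
- $u=F_j(\vec u)$ and $v_0=F'_j(\vec v)$, with $R$-related arguments. Let $\sigma$ send $\vec x$ to $\vec u$ and $y_k$ to $F_k(\vec u)$. Let $\sigma'$ send $\vec x$ to $\vec v$ and $y_k$ to $F'_k(\vec v)$. The premise $\sigma(t_j)\xrightarrow{a}\pi$ lies in $U$, and
$$\sigma(t_j)\ R\ \sigma'(t_j)\preceq\sigma'(t'_j)\preceq v_0\preceq v .$$
So $v$ matches it.

Hence $U=\mathcal M$ and $Q$ is a simulation, which settles the case of $\sqsubseteq$. For $\sim$, exchanging the two systems shows that $R^{-1};{\sim}$ is a simulation too. The transitive closure of the union of these two simulations equals that of $R\cup R^{-1}\cup{\sim}$. It is therefore a symmetric simulation containing $R$. ∎

Van Glabbeek [vG17] left open whether bisimilarity is a full congruence in the presence of negative premises, even for GSOS languages. He suggested modal decomposition as a possible route. The answer is negative. In the two examples below all targets are $\delta_0$, so they are ordinary GSOS languages with recursion.

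**Example 5.11.** Take the rules
$$\frac{x\xrightarrow{a}\mu}{f(x)\xrightarrow{a}\delta_0}\qquad\qquad\frac{x\overset{a}{\nrightarrow}}{n(x)\xrightarrow{a}\delta_0}.$$
The term $n(p)$ certainly performs $a$ iff $p$ has no possible $a$-transition. It possibly performs $a$ iff $p$ has no certain one. So $f(p)$ and $n(n(p))$ have the same certain and the same possible transitions, for every $p$.

Now let $F:=f(F)$ and $F':=n(n(F'))$. A derivation of a transition of $F$ would need an earlier one, so $F$ has no possible transition. On the other hand, if $N$ contains neither $(F',a)$ nor $(n(F'),a)$, then $G(N)$ contains both, and $GG(N)$ again contains neither. So $(F',a)\notin K^!_\emptyset$, and $F'$ has a possible transition.

Thus $F\not\sim F'$. The bisimulation preorder of [vG17] fails from $F$ to $F'$ as well, since it requires possible transitions of $F'$ to be matched by $F$. The argument is unaffected by adding further operators or all recursive terms to the language.

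**Example 5.12.** Completeness does not restore the property. Let the signature be $\{0,f,g,F,F'\}$, with $F:=f(F)$ and $F':=g(F')$.

- $f(x)$ always performs $c$. It performs $a$ if $x$ does, and $b$ if $x$ cannot perform $a$.
- $g(x)$ always performs $c$. It performs $b$ if $x$ performs $b$ or cannot perform $c$. It performs $a$ if $x$ performs $c$ and cannot perform $b$.

Both $F$ and $F'$ certainly perform $c$. An $a$-transition of $F$ and a $b$-transition of $F'$ could then only be derived circularly. So $\mathrm{init}(F)=\{b,c\}$ and $\mathrm{init}(F')=\{a,c\}$ in both modes.

On initials, $f$ and $g$ both send $\emptyset$ and $\{b,c\}$ to $\{b,c\}$, and both fix $\{a,c\}$. By induction on terms, the specification is complete and $f(p)\sim g(p)$ for all closed $p$. Yet neither of $F$ and $F'$ simulates the other.

Both examples use unguarded recursion. For the guarded case, see [vG25].

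## 6. Conclusions

We have extended modal decomposition for nondeterministic probabilistic processes from finite PGSOS specifications to all nested specifications. The extension gives precongruence formats for similarity and nested similarity, and an exact criterion for ready similarity. Proposition 5.7 shows that, in general, a decomposition must depend on the size of the arguments.

As in [CGT18], the sets of decomposition mappings are usually infinite, so the method is a proof technique and not an algorithm. We have not treated operators with distribution-sorted arguments. Non-well-founded rules are covered only through their reduction to well-founded ones in [LGD12], which our proofs do not use. Combining our ruloids with the weak modalities of [CT20], or with behavioral metrics, remains to be done.

## Appendix A. Proofs of auxiliary results

**Proof of Lemma 3.4.** Let $B,B'$ be argument systems. Let $R$ be the compatible closure of the relation that links states with equal initials in each mode. Say that $N$ and $N'$ *agree* if $(u,a)\in N\Leftrightarrow(v,a)\in N'$ whenever $u\,R\,v$.

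Suppose $N$ and $N'$ agree. Consider the transitions $u\xrightarrow{a}\pi$ of $\Gamma^m_B(N)$ such that every $v$ with $u\,R\,v$ has some $a$-transition in $\Gamma^m_{B'}(N')$. They include $B^m$. They form an $N$-closed set, because each premise reads only source variables and can be satisfied independently of the others. With the symmetric argument, $G^m_B(N)$ and $G^m_{B'}(N')$ agree. By induction, the sets $N_\alpha$ of $B$ and $B'$ agree for every $\alpha$.

Now let the states of $B'$ be all pairs $(I^!,I^?)$ of subsets of $A$, with a Dirac loop in mode $m$ for each action in $I^m$. Every term over any $B$ is $R$-related to a term over $B'$. So an ordinal at which the sequence for $B'$ stabilizes is a stage bound.

For the second claim, take $B=B'=\mathcal M$. If the $p_i$ and $p_i'$ have equal initials, then $f([p_1],\dots,[p_n])$ and $f([p'_1],\dots,[p'_n])$ have the same refusals in $K^!_{\mathcal M}$. By Proposition 4.3 and completeness, $f(\vec p)$ and $f(\vec p\,')$ have equal initials. ∎

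**Proof of Proposition 3.5.** We first describe the format. An ntμfθ rule has a conclusion $f(\vec x)\xrightarrow{a}\theta$, with distinct $x_i$, and premises
$$t_j(z)\xrightarrow{a_j}\mu_j^z,\qquad t'_k(z)\overset{b_k}{\nrightarrow},\qquad\theta_l(Y_l)\trianglerighteq_{l,n}q_{l,n},$$
where $z$ ranges over a set $Z$ of tuples $(z_l)_{l\in L}$ of state variables. The following is required.

- Each map $z\mapsto z_l$ is a bijection from $Z$ onto $Y_l$. The $Y_l$ are pairwise disjoint and avoid $\vec x$.
- The terms $t_j(z)$ and $t'_k(z)$ arise by inserting $z$ into fixed terms whose other variables lie in no $Y_l$. The $\mu_j^z$ are distinct.
- Call $z$ *spare* if no $z_l$ and no $\mu^z_j$ occurs in $\theta$ or in any $\theta_{l'}$. If $L\neq\emptyset$, there are at least $\max(\aleph_0,|L|)$ spare tuples.

The third requirement is the form in which we use the cardinality and occurrence restrictions of the format. It is automatic if $Z$ is infinite and larger than $L$ and than the set of indices $j$, and only finitely many variables of each $Y_l$ and of each $\{\mu_j^z\}_{z\in Z}$ occur in $\theta$ and the $\theta_{l'}$.

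An instance $\rho$ must satisfy $\rho(Y_l)\subseteq\mathrm{supp}(\rho(\theta_l))$, and a quantitative premise bounds $\rho(\theta_l)(\rho(Y_l))$ from below. Say that $\mu_j^z$ depends on the variables of $t_j(z)$, and that each $y\in Y_l$ depends on those of $\theta_l$. The rule is *well-founded* if this dependency relation is. An ntμxθ rule has a variable as its source.

To translate, first replace a variable source by $f(\vec x)$, for every $f$ and fresh $\vec x$. Next replace the variables that are not in the source, in a $Y_l$, or among the $\mu^z_j$ by closed terms, in all possible ways. Neither step changes the closed instances.

Let $\Lambda$ list all binders $t_j(z)\xrightarrow{a_j}\mu^z_j$ and $z_l\leftarrow\theta_l$, in a well-order that extends the dependency relation. Let $\gamma$ conjoin the negative premises with the conditions
$$\Pr\nolimits_{z'_l\sim\theta_l}\Big[\exists\Lambda_l.\ \bigwedge_k t'_k(z')\overset{b_k}{\nrightarrow}\Big]\trianglerighteq_{l,n}q_{l,n}.$$
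Here $z'$ is a fresh tuple. The list $\Lambda_l$ contains $z'_{l'}\leftarrow\theta_{l'}$ for $l'\ne l$, followed by $t_j(z')\xrightarrow{a_j}\mu'_j$ for all $j$, with the $\mu'_j$ fresh.

An instance satisfying the original premises satisfies $\Lambda$ and $\gamma$. Indeed, each $\rho(z_l)$ satisfies the inner condition, with the values of $z$ and the $\mu_j^z$ as witnesses.

Conversely, let $\rho$ satisfy $\Lambda$ and $\gamma$. There are at most $\max(\aleph_0,|L|)$ pairs $(l,u)$ such that $u\in\mathrm{supp}(\rho(\theta_l))$ satisfies the inner condition for $l$. Give each such pair its own spare tuple $z$, and redefine $\rho$ on $z$ and the $\mu^z_j$ by $u$ and its witnesses. This changes neither $\rho(\theta)$, nor any $\rho(\theta_l)$, nor the premises of other tuples. Afterwards $\rho(Y_l)$ contains all these $u$, so the original premises hold.

The two specifications therefore have the same operator $\Gamma_\emptyset$, and hence the same model. The translation introduces negative conditions only where there were negative premises. ∎

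**Lemma A.1.** *Let $P$ have bounded lookahead, and let $\sigma(t)\xrightarrow{a}\pi$ belong to $\Gamma_B(N)$, with $t$ a shape. Then there are a well-founded PTS $\hat B$, whose states include $\mathrm{var}(t)$, and a map $h$ extending $\sigma$ such that the graph of $h$ is a simulation from $\hat B$ to $B$, and $t\xrightarrow{a}\Theta$ belongs to $\Gamma_{\hat B}(h^{-1}(N))$ for some $\Theta$ with $h(\Theta)=\pi$.*

*Proof.* Let $\Omega=\kappa_P^+$, which is a regular cardinal. The states of $\hat B$ are of two kinds:

- pairs $(s,\alpha)$ with $s\in S$ and $\alpha<\Omega$, which have *level* $\alpha$ and satisfy $h(s,\alpha)=s$;
- variables $x\in\mathrm{var}(t)$, which have level $\Omega$ and satisfy $h(x)=\sigma(x)$.

Whenever $h(z)\xrightarrow{b}\pi'$ in $B$ and $\beta$ is below the level of $z$, give $z$ a $b$-transition to the copy of $\pi'$ at level $\beta$. Then $\hat B$ is well-founded and the graph of $h$ is a simulation. Put $\hat N=h^{-1}(N)$ and $\hat U=\Gamma_{\hat B}(\hat N)$.

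For $\alpha<\Omega$, let $R_\alpha$ be the compatible closure of the pairs $(h(z),z)$ with $z$ of level at least $\alpha$. These relations decrease as $\alpha$ grows, and they carry $N$ into $\hat N$.

Let $U$ consist of the transitions $u\xrightarrow{b}\pi'$ of $\Gamma_B(N)$ with the following property. For each $\beta<\Omega$ there is $\alpha<\Omega$ such that every $v$ with $u\,R_\alpha\,v$ has a transition $v\xrightarrow{b}\pi''$ in $\hat U$ with $\pi'\,R_\beta^\dagger\,\pi''$. Taking $\alpha=\beta+1$ shows that $B\subseteq U$. To see that $U$ is $N$-closed we prove two claims.

*(a) Let $\rho$ satisfy a list $\Lambda$ over $X$ in $(U,N)$, and let $\beta<\Omega$. There is $\alpha<\Omega$ such that every valuation on $X$ that is $R_\alpha$-related to $\rho$ has an extension that satisfies $\Lambda$ in $(\hat U,\hat N)$ and is $R_\beta$-related to $\rho$.*

Assign two ordinals to each binder $d$ of $\Lambda$. Let $\mathrm{out}(d)$ be the supremum of $\beta$ and of $\mathrm{in}(d')$ for all $d'$ that read the variable bound by $d$. If $d$ is $y\leftarrow\theta$, put $\mathrm{in}(d)=\mathrm{out}(d)$. If $d$ is a transition binder, let $\mathrm{in}(d)$ be an ordinal that the definition of $U$ provides for its instance and $\mathrm{out}(d)$. Bounded lookahead makes this recursion well-founded, and regularity keeps all values below $\Omega$.

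Let $\alpha$ be the supremum of $\beta$ and all $\mathrm{in}(d)$. Extend the valuation along $\Lambda$ as in Lemma 4.1. When $d$ is reached, the variables it reads are $R_{\mathrm{in}(d)}$-related. So the variable it binds can be given an $R_{\mathrm{out}(d)}$-related value.

*(b) If $\rho$ satisfies $\gamma$ in $(U,N)$, there is $\alpha<\Omega$ such that every valuation $R_\alpha$-related to $\rho$ satisfies $\gamma$ in $(\hat U,\hat N)$.*

Use induction on $\gamma$. For a negative condition take $\alpha=0$, and for a conjunction take the supremum. For $\exists\Lambda.\gamma'$, apply (a) to the ordinal obtained for $\gamma'$. For $\Pr_{y\sim\theta}[\gamma']\trianglerighteq q$, take the supremum over the countably many $u\in\mathrm{supp}(\rho(\theta))$ that satisfy $\gamma'$, and argue as in Lemma 4.1.

Now take a rule instance satisfied in $(U,N)$, and let $\beta<\Omega$. Apply (a) to the maximum of $\beta$ and the ordinal that (b) gives for the rule's condition. With Lemma 4.1(1), this shows that the conclusion lies in $U$.

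Hence $U=\Gamma_B(N)$. Since $\sigma(t)\,R_\alpha\,t$ for every $\alpha<\Omega$, we obtain $t\xrightarrow{a}\Theta$ in $\hat U$ with $\pi\,R_0^\dagger\,\Theta$. This gives $h(\Theta)=\pi$. ∎
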